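\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{nota}{Notation}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Lab}{\mathcal{L}}
\newcommand{\Li}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\KG}{KG}
\DeclareMathOperator{\dpt}{depth}
\newcommand{\stp}[1]{\medbreak\noindent{\it #1}}

\title{Quantum codes from sparse Cayley graphs of $\F_2^m$\\ with almost linear minimum distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

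\begin{document}
\maketitle

\begin{abstract}
MacKay, Mitchison and Shokrollahi associate a quantum code of length $N=2^m$ with every Cayley graph of $\F_2^m$ of even degree. For the basic example, Couvreur, Delfosse and Z\'emor found a dimension and a minimum distance of order $\sqrt N$. We prove that the construction goes far beyond this: there are Cayley graphs of $\F_2^m$, of degree polylogarithmic in $N$, whose quantum codes have parameters $[[N,\,(1-o(1))N,\,N^{1-o(1)}]]$. We deduce that the square root barrier is already broken with degree $(1+o(1))\log_2N$, which is asymptotically the least degree of a connected graph in this family.
\end{abstract}

\section{Introduction}

A binary matrix $H$ with $HH^T=0$ defines a quantum code \cite{CS96,Ste96}, and one would like $H$ to be sparse. The two requirements are hard to meet together. MacKay, Mitchison and Shokrollahi \cite{MMS} observed that there is a setting where orthogonality comes for free: one may take for $H$ the adjacency matrix of the Cayley graph of $\F_2^m$ with respect to any set $S$ of even cardinality. The resulting code has length $N=2^m$. Its $X$ and $Z$ checks coincide, and they are all translates of a single check of weight $\#S$. The question is how good such a code can be when $S$ is small.

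Couvreur, Delfosse and Z\'emor \cite{CDZ13} began the theory of these codes. They regard $S$ as the set of columns of a parity--check matrix of a classical code, of length $n$ and distance $d\geq 9$, and prove that the quantum distance is at least $dn^2/640$. For the repetition code, which gives $\#S=m+1$ with $m$ odd, they obtain the exact parameters $[[2^m,2^{(m+1)/2},2^{(m-1)/2}]]$. Delfosse, Li and Thomass\'e \cite{DLT14} improved the general bound to about $e^{\sqrt{n/2}}$ for large $d$. Audoux and Couvreur \cite{AC19} gave a distance criterion for tensor powers of CSS codes, and pointed out that it does not lead beyond $\sqrt N$. Recent work on the related quasi--dyadic codes, such as \cite{BBBCS26}, is concerned with finite length design. To our knowledge, no sparse family in this construction was known to have a distance of larger order than $\sqrt N$.

For other constructions the square root barrier has fallen, at first by logarithmic factors \cite{FML02,EKZ20} and then by a power of $N$ \cite{HHO21,PK22a}. Asymptotically good quantum LDPC codes now exist \cite{PK22b,LZ22}, and even locally testable ones \cite{GJ26}. These results do not apply to the codes of \cite{MMS}. The good codes rest on non-abelian groups, and the abelian codes of almost linear distance in \cite{PK22a} use logarithmically many orbits of checks, which are arranged into local codes. In our setting there is one abelian group, one orbit of qubits and one orbit of checks.

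We show that this is enough. Our main result, Theorem~\ref{thm:main}, provides an infinite family of Cayley graphs of $\F_2^m$ with
$$
\#S\leq(\log_2N)^C\qquad\text{and parameters}\qquad [[\,N,\ K=(1-o(1))N,\ D\geq N^{1-o(1)}\,]],
$$
where $C$ is an absolute constant. The rate and the exponent of the distance are both optimal. The degree cannot be bounded, since $\F_2^m$ needs $\log_2N$ generators. Our second result, Theorem~\ref{thm:log}, concerns graphs which are asymptotically as sparse as possible, like those of the repetition code. It gives, for an absolute constant $c>0$,
$$
\#S=(1+o(1))\log_2N\qquad\text{and}\qquad K,\,D\ \geq\ \sqrt N\cdot 2^{(\log_2N)^c}.
$$
These codes do not improve on good quantum LDPC codes of bounded weight. What the theorems settle is the power of the Cayley graph construction itself.

The proof does not use the classical minimum distance, which is at most $4$ in the family of Theorem~\ref{thm:main}. We choose $S$ so that the adjacency operator is homogeneous for a grading of the group algebra. In high degrees its kernel equals its image, by a theorem of Wildon \cite{Wil20}. In the other degrees we walk at random on the support of a small word of the kernel, adding one generator and removing another at each step. The generators are sparse random vectors, and we prove a list decoding property for them which is valid around \emph{every} set of size $N^{1-\eps}$. This property forces the walk to circle around a fixed centre, and we can then shorten the word by adding checks near that centre. The last step follows the pattern of local minimality arguments \cite{KKL16} and uses Gromov's method of cones \cite{Gro10}.

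\subsection*{Outline of the article}
Section~\ref{sec:prelim} collects the known facts that we need. Section~\ref{sec:constr} describes the construction, bounds the dimension and treats the high degrees. Section~\ref{sec:min} establishes a property of words of minimum weight in their class. The generators are chosen in Section~\ref{sec:gen}, and the bound on the distance is proved in Section~\ref{sec:dist}. Section~\ref{sec:log} deals with logarithmic degree.

\section{Preliminaries}\label{sec:prelim}

All codes are binary. We write $[k]=\{1,\dots,k\}$.

\subsection{Quantum codes from Cayley graphs}

Let $S\subset\F_2^m\setminus\{0\}$ have even cardinality. Denote by $X^g$ the basis element of the group algebra $\F_2[\F_2^m]$ attached to $g$, and set $\pi_S=\sum_{s\in S}X^s$. The adjacency matrix of the Cayley graph is the matrix of multiplication by $\pi_S$. It is symmetric, and $\pi_S^2=0$. We call the elements of $\Ker\pi_S$ \emph{cycles} and those of $\im\pi_S$ \emph{boundaries}. The quantum code $Q(S)$ has parameters
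$$
N=2^m,\qquad K=N-2\dim\im\pi_S,\qquad D=\min\{wt(\cc)\ :\ \cc\in\Ker\pi_S\setminus\im\pi_S\},
$$
where $wt$ is the Hamming weight in the basis $(X^g)$; see \cite{CDZ13}.

\begin{rem}\label{rem:span}
If $S$ generates a proper subgroup, then $Q(S)$ is a direct sum of copies of the code that $S$ defines on this subgroup. The two codes have the same rate and the same minimum distance.
\end{rem}

\subsection{Three known results}

We use Hoeffding's inequality \cite{Hoe63}. If one draws $j$ elements of a finite set, with or without replacement, then the number falling in a given subset exceeds its mean by more than $\gamma j$ with probability at most $e^{-2\gamma^2j}$. The same holds below the mean, and for sums of $j$ independent indicator variables.

The \emph{Kneser graph} $\KG(\Omega)$ has the $r$--subsets of $\Omega$ as vertices, two of them being adjacent when they are disjoint. For $\#\Omega>2r$, the eigenvalues of its random walk are $(-1)^i\prod_{j<i}\frac{r-j}{\#\Omega-r-j}$ with $0\leq i\leq r$, and the eigenvalue $1$ is simple \cite{Lov79}. If $r\geq16$ and $\#\Omega\geq 5r/2-1$, all the other eigenvalues are at most $1/2$. The usual spectral bound on edge expansion then gives the following.

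\begin{lem}\label{lem:kneser}
Let $r\geq16$ and $\#\Omega\geq5r/2-1$, and let $F$ be a nonempty set of vertices of $\KG(\Omega)$ of density $\rho$. A random neighbour of a random element of $F$ lies outside $F$ with probability at least $(1-\rho)/2$.
\end{lem}

Finally, let $\Lambda_d$ be the $\F_2$--space with basis the $d$--subsets of $[k]$, and let $\varphi:\Lambda_d\to\Lambda_{d+r}$ send a set to the sum of its supersets of size $d+r$. The next statement is the transpose of \cite[Theorem 1.2(iii)]{Wil20}.

\begin{thm}[Wildon]\label{thm:wildon}
If $r$ is a power of $2$ and $(k+r)/2\leq d\leq k$, then the sequence $\Lambda_{d-r}\xrightarrow{\varphi}\Lambda_d\xrightarrow{\varphi}\Lambda_{d+r}$ is exact.
\end{thm}

\section{The construction}\label{sec:constr}

This section and the next three prove the following theorem.

\begin{thm}\label{thm:main}
There is an integer $C$ and, for infinitely many $m$, a generating set $S$ of $\F_2^m$ of even cardinality $\#S\leq m^C$, such that $Q(S)$ has parameters
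$$
[[\,N=2^m,\ K=(1-o(1))N,\ D\geq N^{1-o(1)}\,]].
$$
\end{thm}

\subsection{Context and notation}

Let $r\geq16$ be a power of $2$ and let $k=4r$. A \emph{label} is an $r$--subset of $[k]$. The set of labels is $\Lab$, and $\Lab_I$ is the set of labels disjoint from $I\subset[k]$. Let $G$ be a binary vector space and let $(s_e)_{e\in\Lab}$ be distinct nonzero elements of $G$, to be chosen in Section~\ref{sec:gen}. We work in the group $\F_2^k\times G$, with
\begin{equation}\label{eq:S}
S=\bigcup_{e\in\Lab}\ \{(v,s_e)\ :\ v\in\F_2^k\text{ is supported in }e\}.
\end{equation}
Thus $N=2^k\#G$, and $\#S=2^r\binom{4r}{r}\leq2^{5r}$ is even.

Let $Z_1,\dots,Z_k\in\F_2[\F_2^k]$ correspond to the canonical basis. Set $z_p=1+Z_p$ and $z^I=\prod_{p\in I}z_p$. Then $z_p^2=0$, the elements $z^IX^x$ with $I\subset[k]$ and $x\in G$ form a basis of the group algebra, and
$$
\pi:=\pi_S=\sum_{e\in\Lab}z^eX^{s_e}.
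$$

\begin{nota}
We call $z^IX^x$ a \emph{cell} of \emph{degree} $\#I$ and denote it by $(I,x)$. A word $\cc$ is identified with the set of cells which occur in it, and $\|\cc\|$ is their number. We also view the cell $(I,x)$ as the element $(1_I,x)$ of the abelian group $\Z^k\times G$, and we put $\hat e=(1_e,s_e)$ for a label $e$. Multiplication by $\pi$ then sends a cell $b=(I,x)$ to the sum of the distinct cells $b+\hat e$, $e\in\Lab_I$.
\end{nota}

In particular $\pi$ raises the degree by exactly $r$, so the homogeneous components of a cycle are cycles.

\medbreak
\noindent{\bf Caution.} The size $\|\cc\|$ is not the Hamming weight. However, a word of weight $w$ involves at most $w$ elements $x\in G$, so that
\begin{equation}\label{eq:norms}
\|\cc\|\leq2^k\,wt(\cc).
\end{equation}

\subsection{The dimension and the cycles of high degree}

\begin{prop}\label{prop:dim}
The dimension of $Q(S)$ satisfies $K\geq(1-4e^{-r/8})N$.
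\end{prop}

\begin{proof}
In degree $d$ the rank of $\pi$ is at most $\#G\cdot\min\{\binom kd,\binom k{d+r}\}$. Take the first term if $d\leq3r/2$ and the second otherwise. By Hoeffding's inequality, the total rank is at most
$$
\#G\sum_{|d-2r|\geq r/2}\binom{4r}{d}\ \leq\ 2e^{-r/8}N.\qedhere
$$
\end{proof}

\begin{prop}\label{prop:high}
Every homogeneous cycle of degree $d\geq5r/2$ is a boundary.
\end{prop}

\begin{proof}
The words of degree $d$ form the space $\Lambda_d\otimes\F_2[G]$. Let $\mathfrak m$ be the ideal of $\F_2[G]$ generated by the elements $1+X^x$; it is nilpotent. Every $X^x$ acts as the identity on $\mathfrak m^i/\mathfrak m^{i+1}$, so $\pi$ induces $\varphi\otimes1$ on $\Lambda_d\otimes\mathfrak m^i/\mathfrak m^{i+1}$. By Theorem~\ref{thm:wildon}, a cycle lying in $\Lambda_d\otimes\mathfrak m^i$ differs by a boundary from a cycle lying in $\Lambda_d\otimes\mathfrak m^{i+1}$. Iterating, we reach $0$.
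\end{proof}

It remains to show that small cycles of degree at most $5r/2$ are boundaries.

\section{A property of minimal cycles}\label{sec:min}

The results of this section hold for every choice of the $s_e$.

\subsection{Triangles in the Kneser graph}

For a set $g$ of vertices of $\KG(\Omega)$, let $\delta g$ be the set of edges with exactly one end in $g$. For a set $F$ of edges, let $\delta F$ be the set of triangles containing an odd number of edges of $F$. Sets are added modulo $2$, and $\rho$ denotes density among all edges or all triangles. The next lemma is a coboundary expansion statement. Such statements for complexes of disjoint faces are studied in \cite{DD24}. We need it when $\#\Omega/r$ is small, and we give a direct proof by the method of cones \cite{Gro10}.

\begin{lem}\label{lem:cone}
There is an absolute constant $C_0$ such that, if $\#\Omega\geq7r/2$, then for every set $F$ of edges of $\KG(\Omega)$ there is a set $g$ of vertices with $\rho(F+\delta g)\leq C_0\,\rho(\delta F)$.
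\end{lem}

\begin{proof}
Say that a set of edges has \emph{area} at most $j$ if it is the sum of the edge sets of at most $j$ triangles.

\stp{Step 1.} If $\#\Omega'\geq9r/4$, two vertices $e,e'$ of $\KG(\Omega')$ with $\#(e\setminus e')\leq r/4$ have a common neighbour. Hence any two vertices of $\KG(\Omega')$ are joined by a walk of length $8$.

Call two vertices $e,e'$ of $\KG(\Omega)$ \emph{close} if $\#(e\cup e')\leq5r/4$. For each unordered close pair fix a common neighbour $v$, and put $\langle e,e'\rangle=\{e,v\}+\{v,e'\}$. This is $0$ if $e=e'$. Any other common neighbour $v'$ is joined to $v$ by a walk of length $8$ in $\KG(\Omega\setminus(e\cup e'))$, and each edge of this walk forms a triangle with $e$ and one with $e'$. So replacing $v$ by $v'$ changes $\langle e,e'\rangle$ by a set of area at most $16$.

\stp{Step 2.} Let $e_0,e_1,\dots,e_n=e_0$ be vertices with $\#(e_i\setminus e_{i+1})\leq r/16$. We claim that $\sum_i\langle e_i,e_{i+1}\rangle$ has area at most $1024n$.

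Identify $\Omega$ with $[\#\Omega]$, and let $e^{(j)}$ consist of the $r$ smallest elements of $e\cup[j]$. Then $e^{(0)}=e$, $e^{(r)}=[r]$, and $e^{(j')}\subset e^{(j)}\cup\{j+1,\dots,j'\}$ for $j<j'$. Moreover $\#(e^{(j)}\setminus e'^{(j)})\leq\#(e\setminus e')$. It is enough to check this when $\#(e\setminus e')=1$, and in that case both sets contain the $r-1$ smallest elements of $(e\cap e')\cup[j]$.

Consider the grid of vertices $e_i^{(j)}$, where $j$ runs over the multiples of $r/16$ from $0$ to $r$. It has $16n$ squares. The four corners of a square lie in a set of size at most $9r/8$, so they are pairwise close and have a neighbour in common. By Step~1, the sum of the brackets along the four sides has area at most $64$. Adding up all the squares leaves the row $j=0$ and the row $j=r$, and the latter is zero. This proves the claim.

\stp{Step 3.} Every closed walk of length $17$ has area bounded by an absolute constant $C_0$. Indeed, each edge lies in a triangle, so at the cost of one triangle we may assume that the length is $18$. Cut the walk into nine pieces of the form $e,v,e'$. Join $e$ to $e'$ by $16$ moves inside $e\cup e'$, each exchanging at most $r/16$ elements. All the intermediate sets are adjacent to $v$. So, up to area $16\cdot16$, the piece is the sum of the corresponding $16$ brackets. Now apply Step~2 with $n=144$.

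\stp{Final step.} Fix a base vertex, and a walk $W_e$ of length $8$ from it to each vertex $e$. For each edge $\{e,e'\}$, write $W_e+\{e,e'\}+W_{e'}$ as the sum of a set $\Sigma_{e,e'}$ of at most $C_0$ triangles. Let $\alpha$ be a uniformly random permutation of $\Omega$, and put $\alpha e$ in $g$ when $\alpha W_e$ uses an odd number of edges of $F$. If $\alpha\{e,e'\}$ belongs to $F+\delta g$, then some triangle of $\alpha\Sigma_{e,e'}$ belongs to $\delta F$. Permutations act transitively on triangles, so the expectation of $\rho(F+\delta g)$ is at most $C_0\,\rho(\delta F)$.
\end{proof}

\subsection{Steps and markings}

Let $\cc\neq0$ be a homogeneous cycle of degree $d\leq5r/2$. A \emph{step} is a pair $(b,e)$ with $b=(I,x)\in\cc$ and $e\in\Lab_I$. Each cell of $\cc$ carries $\Delta=\binom{k-d}{r}$ steps. Since $k-d\geq3r/2$, a random label of $\Lab_I$ avoids one given point of $[k]$ with probability at least $1/3$, and two given points with probability at least $1/10$.

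As $\pi\cc=0$, every cell of degree $d+r$ equals $b+\hat e$ for an even number of steps $(b,e)$. We group these steps in pairs, once and for all. This gives an involution $\iota$ on the set of steps such that
\begin{equation}\label{eq:pair}
\iota(b,e)=(b',f)\quad\Longrightarrow\quad b+\hat e=b'+\hat f\ \text{ and }\ e\neq f.
\end{equation}

\begin{defn}
A \emph{marking} of $\cc$ assigns to each cell $b\in\cc$ a multiset $T(b)$ of at most two labels. We view $T(b)$ as a vector of $\Z^{\Lab}$, whose basis vectors are denoted by $[e]$. A step $(b,e)$ with $\iota(b,e)=(b',f)$ is \emph{coherent} if $T(b)+[e]=T(b')+[f]$. The cycle $\cc$ is \emph{minimal} if $\|\cc\|\leq\|\cc+\pi\mathfrak g\|$ for all $\mathfrak g$.
\end{defn}

A step is coherent if and only if its image under $\iota$ is. In a coherent step $f$ belongs to $T(b)$, and $T(b')$ is obtained from $T(b)$ by replacing $f$ with $e$.

\begin{prop}\label{prop:incoherent}
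There is an absolute constant $\eta_0>0$ such that, for every marking of a nonzero minimal cycle of degree at most $5r/2$, a fraction at least $\eta_0$ of the steps are incoherent.
\end{prop}

The proof uses the following lemma, in which $\cc$ is such a cycle.

\begin{lem}\label{lem:one}
Let $v\in\Z^k\times G$, and let $Y\subset[k]$ have at most one point, with $v_p=0$ for $p\in Y$. Let $F\subset\Lab_Y$ be nonempty, with $v+\hat e\in\cc$ for all $e\in F$. Then among the steps $(v+\hat e,e')$ with $e\in F$, a fraction at least $1/36$ have $e'\in\Lab_Y\setminus F$.
\end{lem}

\begin{proof}
Suppose that $v_p<0$ for some $p$. Then every label of $F$ contains $p$. So it suffices that $e'$ avoid $Y\cup\{p\}$, which has probability at least $1/10$.

Otherwise $v$ is a cell $(I_0,x_0)$ of degree $d-r$. Put $\Omega=[k]\setminus I_0$, so that $\#\Omega\geq5r/2$. Since $\|\cc\|\leq\|\cc+\pi v\|$, the set $F$ contains at most half of the vertices of $\KG(\Omega)$. Its density in $\KG(\Omega\setminus Y)$ is therefore at most $\frac12\cdot\frac{\#\Omega}{\#\Omega-r}\leq\frac56$. The label $e'$ avoids $Y$ with probability at least $1/3$, and it is then a uniform neighbour of $e$ in $\KG(\Omega\setminus Y)$. Lemma~\ref{lem:kneser} gives the bound $\frac13\cdot\frac12\cdot\frac16$.
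\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:incoherent}]
Define the \emph{centre} of $b\in\cc$ as $b-\sum_{e\in T(b)}\hat e\in\Z^k\times G$, the sum being taken with multiplicities. By \eqref{eq:pair}, a coherent step leads to a cell with the same centre. It is enough to prove the bound for the steps based at the cells having a given centre $w$. These cells are determined by their marks, and their marks all have the same size, which can be read from the sum of the $k$ integer coordinates of $w$.

\stp{Case 1: the marks have size $0$ or $1$.} If the size is $0$, no step is coherent. If it is $1$, the cells are the $w+\hat e$, with $e$ in some set $F$, and a step $(w+\hat e,e')$ can be coherent only if $e'\in F$. Lemma~\ref{lem:one}, with $Y=\emptyset$, shows that a fraction $1/36$ are incoherent.

\stp{Case 2: the size is $2$ and $w_p<0$ for some $p$.} Every mark then has at least $-w_p$ labels containing $p$. If $w_p=-2$, every step whose label avoids $p$ is incoherent, and these form a fraction at least $1/3$.

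Let $w_p=-1$. Denote by $n_1$ and $n_2$ the numbers of cells whose mark has exactly one, respectively two, labels containing $p$. Let $n^*$ be the number of incoherent steps. A cell $(I,x)$ of the second kind has $p\in I$, so the label of a step based there avoids $p$. If the step is coherent, it leads to a cell of the first kind. As $\iota$ is injective, $n^*\geq\Delta(n_2-n_1)$.

Now fix a label $e^*\ni p$, and let $F$ be the set of labels $e\not\ni p$ such that $[e^*]+[e]$ is the mark of one of our cells. Put $v=w+\hat e^*$, so that $v_p=0$. A coherent step $(v+\hat e,e')$ with $p\notin e'$ cannot remove $e^*$ from the mark, so $e'\in F$. Applying Lemma~\ref{lem:one} with $Y=\{p\}$, and summing over $e^*$, we get $n^*\geq\Delta n_1/36$. The two inequalities give $\Delta(n_1+n_2)\leq73\,n^*$.

\stp{Case 3: the size is $2$ and $w$ has no negative coordinate.} Then $w$ is a cell $(I_0,x_0)$ of degree $d-2r$, and $\Omega=[k]\setminus I_0$ has at least $7r/2$ points. The marks form a set $F$ of edges of $\KG(\Omega)$. The steps correspond to the pairs made of an edge of $F$ and a triangle containing it. The coherent steps attached to a given triangle are matched with one another by $\iota$. So every triangle of $\delta F$ carries an incoherent step.

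For any set $g$ of vertices, the image under $\pi$ of the sum of the cells $w+\hat e$, $e\in g$, is the sum of the cells $w+\hat e+\hat e'$, $\{e,e'\}\in\delta g$. Adding it to $\cc$ gives a word of size at most $\|\cc\|-\#F+\#(F+\delta g)$. By minimality $\#F\leq\#(F+\delta g)$, and Lemma~\ref{lem:cone} yields $\rho(F)\leq C_0\,\rho(\delta F)$. Every edge lies in $\Delta$ triangles, hence $\#\delta F\geq\Delta\,\#F/(3C_0)$.

\medbreak
We may therefore take $\eta_0=\min\{1/73,\ 1/(3C_0)\}$.
\end{proof}

\section{The choice of the generators}\label{sec:gen}

Fix $\gamma\in(0,1/2]$. Let $t$ be a large power of $2$, let $V$ be the binary vector space with $t$ elements, and set
$$
G=V^t .
$$
The indices $u\in[t]$ are called \emph{blocks}. Let $r$ be the least power of $2$ with $\gamma^2r\geq2\log_2t$, and put $\kappa=\lceil16/\gamma^2\rceil$. Then, for $\#I\leq5r/2$,
\begin{equation}\label{eq:sizes}
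2^r\leq t^{4/\gamma^2},\qquad \#\Lab\leq t^\kappa,\qquad t^2\leq2^{\gamma^2r}\leq3^{r/2}\leq\binom{3r/2}{r}\leq\#\Lab_I.
\end{equation}

The next theorem says the following. If a random generator is added to a point of a small set, it can be recovered from the sum up to a short list, even after an adversary has added a few more generators.

\begin{thm}\label{thm:list}
Fix also $\eps,\eta\in(0,1)$ and an integer $\ell\geq1$. For $t$ large enough, there are distinct nonzero elements $(s_e)_{e\in\Lab}$ of $G$ with the following property. For every nonempty $E\subset G$ with $\#E\leq(\#G)^{1-\eps}$, there are lists $\Li(y)\subset\Lab$, indexed by $y\in G$, such that
\begin{enumerate}[(i)]
\item $\#\Li(y)\leq t^2$ for all $y$;
\item for every $x\in E$ and every $I$ with $\#I\leq5r/2$, all but a fraction $\eta$ of the labels $e\in\Lab_I$ satisfy
$$
e\in\Li(x+s_e+s_{f_1}+\dots+s_{f_j})\qquad\text{for all }j\leq2\ell\text{ and all }f_1,\dots,f_j\in\Lab\setminus\{e\}.
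$$
\end{enumerate}
\end{thm}

Note that the number of labels does not depend on $\eps$.

\subsection{Sparse random generators}

We define some constants, none of which depends on $t$. Put $j_0=2\kappa+1$ and $j_1=\lceil8\kappa/\eps\rceil$. Choose an integer $a$ so large that, with $a'=(2\ell+1)a$ and $\xi=\eta/(2a'+2)$,
\begin{equation}\label{eq:a}
\eps a/12\geq j_1+(4\ell+1)j_0\qquad\text{and}\qquad e^{-\eps^2a/72}\leq\xi/2 .
\end{equation}
Choose an integer $M$ with $(1-(\eps/8)^{a'})^M\leq\eps/18$, and put $\nu=Ma'$. Finally choose $\zeta>0$ with
\begin{equation}\label{eq:zeta}
(\nu a^2+\nu^{j_0}a^{j_0+2})\,\zeta\ \leq\ \tfrac12\,4^{-4/\xi}.
\end{equation}

Independently for each label $e$, draw a uniform $a$--subset $\sigma_e\subset[t]$ and independent uniform values $s_e(u)\in V$ for $u\in\sigma_e$. Set $s_e(u)=0$ for $u\notin\sigma_e$.

\begin{defn}
A \emph{system} is a family $(B_u)_{u\in[t]}$ of sets of blocks such that $u\notin B_u$, $\#B_u\leq\nu$, and every block belongs to at most $\zeta t$ of the sets. Given a system, a label $f$ \emph{disturbs} a label $e$ if $B_u$ meets $\sigma_f$ for more than $j_0$ blocks $u\in\sigma_e$. We allow $f=e$.
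\end{defn}

\begin{lem}\label{lem:random}
With probability tending to $1$ as $t\to\infty$, the following hold, where $I$ ranges over all subsets of $[k]$ of size at most $5r/2$.
\begin{enumerate}[(P1)]
\item The $s_e$ are distinct and nonzero, and $\#(\sigma_e\cap\sigma_f)<j_0$ for $e\neq f$.
\item For any subsets $H_1,\dots,H_t$ of $V$ of size at most $t^{1-\eps/4}$, at most $t^2$ labels $e$ have $s_e(u)\in H_u$ for $j_1$ or more blocks $u\in\sigma_e$.
\item For every $I$ and every $U\subset[t]$ with $\#U\geq\eps t/6$, at most a fraction $\xi$ of the labels $e\in\Lab_I$ have $\#(\sigma_e\cap U)<\eps a/12$.
\item For every $I$ and every system, at most a fraction $\xi$ of the labels of $\Lab_I$ are disturbed by some label.
\end{enumerate}
\end{lem}

\begin{proof}
Any $j$ given blocks all lie in $\sigma_e$ with probability at most $(a/t)^j$. As $a\geq j_0$, a given pair of labels violates (P1) with probability $O(t^{-j_0})$, and there are at most $t^{2\kappa}$ pairs.

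For (P2), fix the sets $H_u$. A label has the stated property with probability at most $2^at^{-\eps j_1/4}\leq1/\#\Lab$. So the probability that $t^2$ labels have it is at most $1/(t^2)!$. There are at most $2^{t^2}$ choices of the sets.

For (P3), fix $I$ and $U$. By Hoeffding's inequality and \eqref{eq:a}, each label fails with probability at most $\xi/2$. So more than a fraction $\xi$ of $\Lab_I$ fail with probability at most $e^{-\xi^2t^2/2}$, by \eqref{eq:sizes}. There are at most $2^{k+t}$ pairs $(I,U)$.

For (P4), fix $I$ and a system, and put $\Delta=\#\Lab_I$. Suppose that more than $\xi\Delta$ labels $e\in\Lab_I$ are disturbed, each by some $f(e)$. Select each of these $e$ with probability $1/2$, and retain the selected $e$ for which $f(e)=e$ or $f(e)$ is not selected. On average at least a quarter are retained. Hence there is a set $\mathcal A\subset\Lab_I$, with $\#\mathcal A\geq\xi\Delta/4$, each element of which is disturbed by itself or by a label outside $\mathcal A$.

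Fix $\mathcal A$, and condition on supports $\sigma_f$, $f\notin\mathcal A$, any two of which share fewer than $j_0$ blocks. If $e\in\mathcal A$ is disturbed in this way, one of three events occurs.
\begin{itemize}
\item There are $u,v\in\sigma_e$ with $v\in B_u$. This has probability at most $\nu a^2/t$.
\item There are distinct $u,u'\in\sigma_e$ with $B_u\cap B_{u'}\neq\emptyset$. This has probability at most $t\nu\cdot\zeta t\cdot(a/t)^2=\nu a^2\zeta$.
\item There are $f\notin\mathcal A$, distinct $u_0,\dots,u_{j_0}\in\sigma_e$ and distinct $v_0,\dots,v_{j_0}\in\sigma_f$ with $v_i\in B_{u_i}$. The pairs $(u_i,v_i)$ with $i\geq1$ can be chosen in at most $(t\nu)^{j_0}$ ways, and they determine $f$. There remain at most $a$ choices for $v_0$ and $\zeta t$ for $u_0$. So this has probability at most $\nu^{j_0}a^{j_0+2}\zeta$.
\end{itemize}
By \eqref{eq:zeta}, the total is at most $4^{-4/\xi}$ for large $t$. Under the conditioning these events are independent for different $e\in\mathcal A$. Summing over $\mathcal A$, the probability that (P1) holds and (P4) fails, for this $I$ and this system, is at most $2^\Delta4^{-\Delta}\leq2^{-t^2}$. There are at most $2^k(t+1)^{\nu t}$ choices of $I$ and of the system.
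\end{proof}

\subsection{Predicting the blocks of a point of $E$}

Fix generators satisfying (P1)--(P4), and a set $E$ as in Theorem~\ref{thm:list}. For $A\subset[t]$, $u\notin A$, $y\in G$ and $\alpha\in V$, let $\mu_u(\alpha\,|\,y,A)$ be the proportion of points with value $\alpha$ in block $u$, among the points of $E$ which agree with $y$ on $A$. We set it to $0$ if there are no such points.

In probabilities and expectations below, $A$ is the following random subset of $[t]$. Draw $\tau$ uniformly in $[0,1-\eps/8]$, then put each block in $A$ independently with probability $\tau$. Define
$$
H_u(y)=\left\{\alpha\in V\ :\ \mathbb E_A\ \mu_u(\alpha\,|\,y,A\setminus\{u\})\geq t^{-1+\eps/4}\right\}.
$$
The expectations sum to at most $1$ over $\alpha$, so $\#H_u(y)\leq t^{1-\eps/4}$.

\begin{lem}\label{lem:predict}
Let $x\in E$, and let $P\subset[t]$ have at most $a'\nu/\zeta$ elements. If $t$ is large enough, independently of $E$, $x$ and $P$, then there is a set $U$ of at least $\eps t/6$ blocks, and for each $u\in U$ a set $B_u\subset[t]\setminus(P\cup\{u\})$ of size at most $\nu$, with the following property. If $y\in G$ differs from $x$ in at most $a'$ blocks, none of which lies in $B_u$, then $x_u\in H_u(y)$.
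\end{lem}

\begin{proof}
Say that $u$ is \emph{predicted} by a set $A'\not\ni u$ if $\mu_u(x_u\,|\,x,A')\geq t^{-1+\eps/2}$.

\stp{Step 1.} Take any ordering of the blocks, and let $A_u$ be the set of blocks before $u$. By the chain rule,
$$
\prod_u\mu_u(x_u\,|\,x,A_u)=1/\#E\geq t^{-(1-\eps)t}.
$$
So at most $\frac{1-\eps}{1-\eps/2}\,t\leq(1-\eps/2)t$ blocks $u$ are not predicted by $A_u$.

Now put $P$ last, and order the other blocks by independent uniform times in $[0,1]$. On average, at most $\eps t/8$ blocks have a time above $1-\eps/8$. For $u\notin P$, let $\mathcal E_u$ be the event that $u$ is predicted by $A\setminus(P\cup\{u\})$. Conditionally on the time of $u$ being at most $1-\eps/8$, the set $A_u$ has the law of $A\setminus(P\cup\{u\})$. Hence, for large $t$,
$$
\sum_{u\notin P}\Pr(\mathcal E_u)\ \geq\ \frac{\eps t}2-\frac{\eps t}8-\#P\ \geq\ \frac{\eps t}3 .
$$
It follows that $U=\{u\notin P:\Pr(\mathcal E_u)\geq\eps/6\}$ has at least $\eps t/6$ elements.

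\stp{Step 2.} Let $u\in U$ and $\theta=\eps/(18M)$. Call $Z\subset[t]\setminus(P\cup\{u\})$ an \emph{obstacle} if $\#Z\leq a'$ and
$$
\Pr(\mathcal E_u\text{ and }A\cap Z=\emptyset)<\theta .
$$
The empty set is not an obstacle. Given $\tau$, the set $A$ meets disjoint sets of size at most $a'$ independently, each with probability at most $1-(\eps/8)^{a'}$. So $M$ disjoint obstacles would give
$$
\Pr(\mathcal E_u)\ \leq\ M\theta+(1-(\eps/8)^{a'})^M\ \leq\ \eps/9,
$$
which is false. As in the proof of the sunflower lemma \cite{ER60}, let $B_u$ be the union of a maximal family of disjoint obstacles. Then $\#B_u\leq\nu$, and every obstacle meets $B_u$.

\stp{Step 3.} Let $y$ be as in the statement, and let $Z$ be the set of blocks outside $P\cup\{u\}$ where it differs from $x$. Then $Z$ is not an obstacle. The event in Step~2 depends only on $A\setminus P$. Given $\tau$, it is independent of the event $A\cap P=\emptyset$, which has probability at least $(\eps/8)^{\#P}$. When both occur, $y$ agrees with $x$ on $A\setminus\{u\}$, and this set predicts $u$. Therefore
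$$
\mathbb E_A\ \mu_u(x_u\,|\,y,A\setminus\{u\})\ \geq\ \theta\,(\eps/8)^{\#P}\,t^{-1+\eps/2}\ \geq\ t^{-1+\eps/4}
$$
for large $t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:list}}

Let $\Li(y)$ be the set of labels $e$ such that $y_u+s_e(u)\in H_u(y)$ for at least $j_1$ blocks $u\in\sigma_e$. Property (P2), applied to the sets $y_u+H_u(y)$, gives (i).

To prove (ii), fix $x$ and $I$. The sets $B_u$ of Lemma~\ref{lem:predict} need not form a system, since one block may belong to many of them. We remove such blocks in layers. Start from $P_0=\emptyset$. For $i=0,\dots,a'$, apply the lemma to $P_i$. This gives $U_i$ and sets $B_{i,u}$, and we put $B_{i,u}=\emptyset$ for $u\notin U_i$. Let $P_{i+1}$ be the union of $P_i$ and of the blocks which belong to more than $\zeta t$ of the $B_{i,u}$. There are at most $\nu/\zeta$ such blocks, so the lemma applies at every stage. For each $i$, the sets $B'_{i,u}=B_{i,u}\setminus P_{i+1}$ form a system.

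By (P3) and (P4), all but a fraction $2\xi(a'+1)=\eta$ of the labels $e\in\Lab_I$ satisfy, for every $i$, the two conditions
$$
\#(\sigma_e\cap U_i)\geq\eps a/12,\qquad\text{no label disturbs $e$ for the system }(B'_{i,u})_u .
$$
Take such an $e$. Let $y=x+s_e+s_{f_1}+\dots+s_{f_j}$ be as in (ii), and put $Z=\sigma_e\cup\sigma_{f_1}\cup\dots\cup\sigma_{f_j}$. Since $\#Z\leq a'$, the set $Z$ misses one of the $a'+1$ disjoint sets $P_{i+1}\setminus P_i$. For this $i$ we have $B_{i,u}\cap Z=B'_{i,u}\cap Z$ for all $u$, because $B_{i,u}$ is disjoint from $P_i$.

Among the blocks $u\in\sigma_e\cap U_i$, at most $(2\ell+1)j_0$ have $B_{i,u}\cap Z\neq\emptyset$, since $e$ is not disturbed. By (P1), at most $2\ell j_0$ lie in $\sigma_{f_1}\cup\dots\cup\sigma_{f_j}$. By \eqref{eq:a}, at least $j_1$ blocks remain. Each of them satisfies $y_u+s_e(u)=x_u$, and $x_u\in H_u(y)$ by Lemma~\ref{lem:predict}. Hence $e\in\Li(y)$. \qed

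\section{On the minimum distance of the quantum code}\label{sec:dist}

With $\eta_0$ as in Proposition~\ref{prop:incoherent}, fix an integer $q>24/\eta_0$ and set
$$
\ell=2^q,\qquad \eta=\frac1{2q\ell},\qquad \gamma=\frac1{100\ell}.
$$
These are absolute constants. Let $\eps\in(0,1)$, let $t$ be large in terms of $\eps$, and take the generators of Theorem~\ref{thm:list}.

\begin{prop}\label{prop:marking}
Let $\cc\neq0$ be a homogeneous cycle of degree $d\leq5r/2$ with $\|\cc\|\leq(\#G)^{1-\eps}$. Then $\cc$ has a marking for which at most a fraction $24/q$ of the steps are incoherent.
\end{prop}

Let $E$ be the set of $x\in G$ which occur in the cells of $\cc$, and let $\Li$ be the corresponding lists.

\subsection{A random walk on the cycle}

Choose $b_0\in\cc$ uniformly. For $i=1,\dots,\ell$, choose uniformly a step $(b_{i-1},e_i)$ based at $b_{i-1}$, and put
$$
(b_i,f_i)=\iota(b_{i-1},e_i),\qquad b_i=(I_i,x_i).
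$$
We say that $e_i$ is \emph{added} and $f_i$ is \emph{removed}. All cells carry the same number $\Delta$ of steps and $\iota$ is an involution. So the walk is stationary, and reversing time while exchanging the roles of the $e_i$ and the $f_i$ preserves its law. In particular, given $b_j$ and everything that follows it, $f_j$ is uniform in $\Lab_{I_j}$.

Put $\omega_j=\sum_{i\leq j}([e_i]-[f_i])\in\Z^{\Lab}$. For an interval $J$ of times, let $\underline\omega_J$ be the coordinatewise minimum of the $\omega_j$, $j\in J$. The multisets $\omega_j-\underline\omega_J$, $j\in J$, all have the same size, which we denote by $\dpt J$. The depth increases with $J$, and its law depends only on the length of $J$. If $J\subset J'$ have the same depth, then $\underline\omega_J=\underline\omega_{J'}$.

\begin{lem}\label{lem:depth}
With probability at least $1-1/q$, we have $\dpt\,[0,\ell]\leq2$.
\end{lem}

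\begin{proof}
Call $f_i$ \emph{old} if it is not one of $e_1,\dots,e_{i-1}$. Put $\phi=r/(k-d)\leq2/3$, and $\mu_j(h)=\#(h\setminus I_j)$ for a label $h$.

\stp{Step 1.} Consider the following events.
\begin{enumerate}[(a)]
\item The $e_i$ are distinct, and the $f_i$ are distinct.
\item Every old $f_i$ belongs to $\Li(x_0)$.
\item $|\#(e_j\cap h)-\phi\,\mu_{j-1}(h)|\leq\gamma r$ for all $j$ and all $h\in\Li(x_0)$.
\item $|\#(f_j\cap f_i)-\phi\,\mu_j(f_i)|\leq\gamma r$ for all $j<i$.
\end{enumerate}
Event (a) fails with probability at most $\ell^2/\Delta$. By Hoeffding's inequality, (c) fails with probability at most $2\ell t^2e^{-2\gamma^2r}$. The same inequality for the reversed walk shows that (d) fails with probability at most $2\ell^2e^{-2\gamma^2r}$. These three bounds tend to $0$, by \eqref{eq:sizes}.

For (b), note that
$$
x_0=x_i+s_{f_i}+\sum_{j<i}s_{f_j}+\sum_{j\leq i}s_{e_j}.
$$
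If (a) holds and $f_i$ is old, the labels in the two sums are all different from $f_i$. Given $b_i$, the label $f_i$ is uniform in $\Lab_{I_i}$. So Theorem~\ref{thm:list}(ii) shows that (a) holds and (b) fails with probability at most $\ell\eta=1/(2q)$. For large $t$, all four events hold with probability at least $1-1/q$. We assume from now on that they do.

\stp{Step 2.} Let $h=f_i$ be old, and write $\mu_j=\mu_j(h)$. By \eqref{eq:pair}, the disjoint unions $I_{j-1}\cup e_j$ and $I_j\cup f_j$ are equal. Counting the points of $h$ outside this set gives
$$
\mu_{j-1}-\#(e_j\cap h)=\mu_j-\#(f_j\cap h).
$$
For $j<i$, events (b), (c) and (d) turn this into $(1-\phi)|\mu_{j-1}-\mu_j|\leq2\gamma r$. For $j=i$ the right-hand side is $0$, so $(1-\phi)\mu_{i-1}\leq\gamma r$. Since $1-\phi\geq1/3$, we obtain $\mu_j\leq6\ell\gamma r$ for all $j<i$. As $f_j$ is disjoint from $I_j$, this implies
$$
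\#(f_i\setminus I_0)\leq0.06\,r\qquad\text{and}\qquad\#(f_i\cap f_j)\leq0.06\,r\quad(j<i).
$$

\stp{Final step.} Three old labels would give $\#I_0\geq3r-6\cdot0.06\,r>5r/2$, which is impossible. So there are at most two. By (a), $-\underline\omega_{[0,\ell]}$ is the sum of the $[f_i]$ over the old labels, and the lemma follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:marking}}

The expectations of $\min\{\dpt\,[0,2^i],3\}$, for $0\leq i\leq q$, increase and lie in $[0,3]$. So there is a power of two $\lambda\leq\ell/2$ such that the expectation grows by at most $3/q$ between $\lambda$ and $2\lambda$. Together with Lemma~\ref{lem:depth}, this shows that for each interval $J\subset[0,2\lambda]$ of length $\lambda$,
\begin{equation}\label{eq:window}
\underline\omega_J=\underline\omega_{[0,2\lambda]}\ \text{ and }\ \dpt J\leq2,\qquad\text{except with probability at most }4/q .
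\end{equation}

Put $T_j=\omega_j-\underline\omega_{[j,j+\lambda]}$, and let $p_b$ be the law of $T_0$ given $b_0=b$. Define $T(b)$ to be a multiset of size at most $2$ with the largest $p_b$--probability. This is our marking.

Given $b_\lambda=b$, the multisets $T_\lambda$ and $\omega_\lambda-\underline\omega_{[0,\lambda]}$ are independent, and by reversibility both have law $p_b$. By \eqref{eq:window}, they are equal and of size at most $2$ with probability at least $1-8/q$. Given $b$, the probability of this event is at most $p_b(T(b))$. Hence $p_b(T(b))$ has average at least $1-8/q$. By stationarity,
$$
\Pr(T_j\neq T(b_j))\leq8/q\qquad\text{for }j=0,1 .
$$
By \eqref{eq:window} again, $\underline\omega_{[0,\lambda]}=\underline\omega_{[1,\lambda+1]}$ except with probability $8/q$, and then $T_1-T_0=[e_1]-[f_1]$. So $T(b_0)+[e_1]=T(b_1)+[f_1]$ except with probability $24/q$. Since $(b_0,e_1)$ is a uniform step, this is the claim. \qed

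\subsection{Proof of Theorem~\ref{thm:main}}

Let $\cc$ be a homogeneous cycle of degree $d\leq5r/2$ with $\|\cc\|\leq(\#G)^{1-\eps}$. Take an element of least size in its class modulo boundaries. It is homogeneous of degree $d$, because the boundaries form a graded subspace, and it is minimal. If it were nonzero, Propositions~\ref{prop:incoherent} and~\ref{prop:marking} would give $\eta_0\leq24/q$, contrary to the choice of $q$. So $\cc$ is a boundary.

Now let $\cc$ be any cycle which is not a boundary. One of its homogeneous components is not a boundary. By Proposition~\ref{prop:high} this component has degree less than $5r/2$, so it has more than $(\#G)^{1-\eps}$ cells. By \eqref{eq:norms},
$$
D\ \geq\ 2^{-k}(\#G)^{1-\eps}\ \geq\ 4^{-k}N^{1-\eps}.
$$
We have $k=O(\log t)$ and $\log_2N\geq t\log_2t$, so $D\geq N^{1-2\eps}$ for large $t$. Proposition~\ref{prop:dim} gives $K=(1-o(1))N$. By \eqref{eq:sizes}, $\#S\leq2^{5r}\leq t^C$ with $C=20/\gamma^2$, an integer which does not depend on $\eps$.

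Let $\eps$ tend to $0$ slowly enough as $t\to\infty$. Finally, replace the group by the subgroup that $S$ generates. By Remark~\ref{rem:span}, this preserves the rate and the distance, and it does not increase the length. The dimension $m$ of this subgroup satisfies $m\geq\log_2D\geq t$, so $\#S\leq m^C$. \qed

\section{Quantum codes of logarithmic degree}\label{sec:log}

The next lemma extends to every Cayley graph the passage from $m$ to $m+2$ in the analysis of the repetition code in \cite{CDZ13}. It amounts to a homological product with the $[[4,2,2]]$ code, and the distance estimate is an instance of the overlap argument of \cite{AC19}.

\begin{lem}\label{lem:double}
Let $S$ generate $\F_2^m$, and let $Q(S)$ have parameters $[[N,K,D]]$ with $K>0$. There is a generating set $S'$ of $\F_2^{m+2}$ with $\#S'=\#S+2$ such that $Q(S')$ has length $4N$, dimension $2K$ and distance at least $2D$.
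\end{lem}

\begin{proof}
Pick $s\in S$. In $\F_2^m\times\F_2^2$, replace $(s,0)$ by the three elements $(s,v)$ with $v\neq0$. The new set $S'$ generates the group. Write $Y^v$ for the basis of $\F_2[\F_2^2]$, and put $\chi=\sum_vY^v$ and $\psi=X^s\pi_S$. Then $X^s\pi_{S'}=\psi+\chi$. Multiplying by the unit $X^s$ changes neither kernels nor images. By the K\"unneth formula,
$$
\Ker\pi_{S'}/\im\pi_{S'}\ \cong\ (\Ker\psi/\im\psi)\otimes(\Ker\chi/\im\chi).
$$
The second factor is the space of even weight words of length $4$ modulo the all-one word. It has dimension $2$, and its dual is spanned by the sums of the coordinates $0$ and $v$, for $v\neq0$.

So if $\cc=\sum_v\cc_vY^v$ is a cycle and not a boundary, some $\cc_0+\cc_v$ lies in $\Ker\psi\setminus\im\psi$. The cycle condition gives $\sum_v\cc_v=\psi\cc_0$. Hence the sum of the other two components also lies in $\Ker\psi\setminus\im\psi$. Both sums have weight at least $D$, so $wt(\cc)\geq2D$.
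\end{proof}

\begin{thm}\label{thm:log}
There is a constant $c>0$ and, for infinitely many $m$, a generating set $S$ of $\F_2^m$ of even cardinality $\#S=(1+o(1))m$, such that the dimension and the minimum distance of $Q(S)$ are both at least $\sqrt N\cdot2^{m^c}$, where $N=2^m$.
\end{thm}

\begin{proof}
Start from a code of Theorem~\ref{thm:main} on $\F_2^{m_0}$, with $m_0$ so large that its dimension and distance exceed $2^{3m_0/4}$. Apply Lemma~\ref{lem:double} a total of $j=m_0^{C+1}$ times. We obtain $m=m_0+2j$ and $m\leq\#S\leq m_0^C+2j$, so $\#S=(1+o(1))m$. The dimension and the distance are at least $2^{j+3m_0/4}=\sqrt N\cdot2^{m_0/4}$. As $m\leq3m_0^{C+1}$, we may take $c=1/(C+2)$.
\end{proof}

\section{Concluding Remarks}

\begin{itemize}
\item With degree $O(\log N)$, our gain over $\sqrt N$ exceeds every power of $\log N$, but it is smaller than every power of $N$. We do not know whether a distance $N^{1/2+c}$ can be reached with this degree. The proof of Lemma~\ref{lem:depth} needs many more labels than the lists have elements, and this is what makes the degree polylogarithmic.

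\item The set \eqref{eq:S} contains affine planes, so the associated classical code has minimum distance at most $4$. The general bounds of \cite{CDZ13,DLT14} improve as the classical distance grows. Theorem~\ref{thm:main} shows that a large classical distance is not needed for a large quantum distance.

\item The results are asymptotic. The exponent $C$ given by the proof is very large, the term $o(1)$ in the exponent of the distance decreases slowly, and the generators are obtained at random. An explicit choice of the generators and an efficient decoder remain to be found. It is also open whether polylogarithmic degree allows a distance linear in $N$.
\end{itemize}

\end{document}
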